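\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Convention}{Convention}
\numberwithin{equation}{section}

\begin{document}
\title{The eikonal algebra determines\\ a generic graph of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eikonal algebra of a metric graph is generated by self-adjoint operators which record the growth of the reachable sets of the wave equation controlled from boundary vertices. Belishev and Wada introduced it with the aim of recovering the graph. We prove that, among graphs without loops whose edge lengths are rationally independent, the C*-algebra generated by any two eikonals, taken together with these generators, determines the graph up to isometry. The number of cycles is arbitrary. One eikonal is not enough, and a condition on the lengths is necessary: every graph with commensurable lengths shares its algebra with graphs that have arbitrarily many cycles.
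\end{abstract}

\noindent{\bf MSC:} 35R30, 34B45, 46L05, 47L35
\smallskip

\noindent{\bf Key words:} graph of strings, reachable sets, eikonal algebra, inverse problems, boundary control method

\setcounter{section}{-1}
\section{Introduction}

\subsubsection*{About the paper}
Belishev and Wada \cite{BW} attached a C*-algebra to the wave equation on a metric graph. Its commutative counterpart reconstructs a Riemannian manifold from boundary data, and they set the goal of recovering a graph from its algebra in the same spirit. The algebra and its canonical forms were studied further by Belishev and Kaplun \cite{BK1,BK2,BK3}. They asked in particular whether the algebra detects cycles, and they note in \cite{BK3} that it has not yet been applied successfully to the inverse problem.

We show that the algebra does determine a generic graph, with any number of cycles, and that two controlling vertices suffice. For commensurable edge lengths we show that it does not even detect the presence of cycles.

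\subsubsection*{Content}
Let $\Omega$ be a compact connected metric graph with boundary $\Gamma$ and total length $L$. Consider the system
\begin{align*}
& u_{tt}-\Delta u=0 && \text{in }\Omega\times(0,T),\\
& u|_{t=0}=u_t|_{t=0}=0 && \text{in }\Omega,\\
& u=f && \text{on }\Gamma\times[0,T],
\end{align*}
with the Kirchhoff conditions at the interior vertices. Let ${\cal U}^s_\gamma$ be the set of states $u^f(\cdot,s)$ produced by $L_2$-controls acting at a single vertex $\gamma\in\Gamma$, and let $P^s_\gamma$ be the projection in $L_2(\Omega)$ onto its closure. The {\it eikonals} are the operators
$$E^T_\gamma=\int_0^T s\,dP^s_\gamma .$$
For $\Sigma\subset\Gamma$, the {\it eikonal algebra} ${\mathfrak E}^T_\Sigma$ is the C*-algebra generated by $E^T_\gamma$, $\gamma\in\Sigma$.

Boundary data determine this algebra together with its generators. Accordingly, given a second graph $\tilde\Omega$ and a bijection $\gamma\mapsto\tilde\gamma$ of $\Sigma$ onto $\tilde\Sigma\subset\tilde\Gamma$, we call a $*$-isomorphism ${\mathfrak E}^T_\Sigma\to\tilde{\mathfrak E}^T_{\tilde\Sigma}$ {\it marked} if it takes each $E^T_\gamma$ to $\tilde E^T_{\tilde\gamma}$. It need not be implemented by a unitary operator. We call a graph {\it generic} if it has no loops (edges with coinciding ends) and its edge lengths are linearly independent over $\mathbb Q$. Multiple edges are allowed.

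\begin{Theorem}\label{T1}
Let $\Omega$ and $\tilde\Omega$ be generic graphs, let $\Sigma$ contain at least two vertices, and let $T>L$. If there is a marked isomorphism ${\mathfrak E}^T_\Sigma\to\tilde{\mathfrak E}^T_{\tilde\Sigma}$, then there is an isometry $\Omega\to\tilde\Omega$ which takes $\gamma$ to $\tilde\gamma$ for all $\gamma\in\Sigma$.
\end{Theorem}

A single eikonal of a generic graph has spectrum $[0,L]$, so its algebra remembers only $L$. A restriction on the lengths is also needed.

\begin{Theorem}\label{T2}
Let the edge lengths of $\Omega$ be commensurable. There are graphs $\Omega_N$, $N\geqslant2$, with the same boundary as $\Omega$ and with the number of independent cycles tending to infinity, such that for all $\Sigma$ and $T$ the eikonal algebras of $\Omega$ and $\Omega_N$ are marked isomorphic. These graphs have pairwise different boundary data.
\end{Theorem}

Theorem \ref{T1} is proved as follows. Seen from one boundary vertex, the graph behaves like a layered string with infinitely many interfaces, and the eikonal is multiplication by the coordinate on this string (Sections 2 and 3.1). The algebra determines, up to signs, the kernel of the transition operator between two such strings. This kernel links points of the two strings, and we show that the resulting classes are dense (Sections 3.2--3.4). Density forces the reflection coefficients at the interfaces to be determined up to signs. We then prove that the signs form a character, so that they do not affect the arrival times of echoes. These times determine the graph (Section 4).

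\subsubsection*{Comments}
$\bullet$\,\, Boundary data themselves are known to determine trees \cite{BTree}. For rationally independent lengths, uniqueness theorems for spectral and scattering data were obtained by Gutkin and Smilansky \cite{GS}, Kurasov and Nowaczyk \cite{KN}, and Kostrykin and Schrader \cite{KS}. Our last step, Lemma \ref{Lgraph}, is of the same kind and follows their idea of reading the graph from lengths of walks. These results do not apply to the algebra, which does not come with the wave operator and, by Theorem \ref{T2}, may carry less information than the data.
\medskip

\noindent$\bullet$\,\, The block forms in \cite{BW,BK2,BK3} rest on the finiteness of certain sets of points, called lattices. For generic graphs and $T>L$ this finiteness fails, as Lemma \ref{Ldense} shows, and we do not use these forms. From \cite{BW} we take the description of waves by impulses and the idea of orthogonalizing their amplitude vectors.
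\medskip

\noindent$\bullet$\,\, Formula (\ref{conn}) is the connecting operator formula of the boundary control method \cite{BIP}, and the use of metric neighborhoods in Lemma \ref{Ldense} is modeled on the wave spectrum of \cite{BJOT}. The vectors $\beta(t)$ and the coefficients $\rho$ below are analogs of the CMV basis and the Verblunsky coefficients \cite{Si}. Lemma \ref{Lbeta} uses the decay argument for inverses of band matrices \cite{DMS}.

\section{Graph}

\subsection{Basic definitions}
A graph has finitely many edges; $p$ is their number and $|e|$ is the length of an edge $e$. A vertex $v$ has multiplicity $n(v)=1$ (boundary) or $n(v)\geqslant3$ (interior). The edge incident to $\gamma\in\Gamma$ is denoted by $e_\gamma$.

\begin{Convention}
Except in Section 4.6, all graphs are generic and have at least two boundary vertices. Hilbert spaces are real; complexification changes nothing in the arguments.
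\end{Convention}

Let $\Lambda\subset\mathbb R$ be the group generated by the edge lengths. We introduce a variable $z_e$ for each edge and put $z^\lambda=\prod z_e^{n_e}$ for $\lambda=\sum n_e|e|$. Functions on $\Lambda$ are thereby identified with formal series in $z$, and convolution with multiplication. The real number $\lambda$ is called the {\it exponent} of $z^\lambda$.

\subsection{Walks}
The {\it amplitude} of a walk is the product of the following factors, one for each passage through a vertex $v$. At an interior vertex the factor is $2/n(v)$ if the walk goes on to another edge, and $2/n(v)-1$ if it turns back. At a boundary vertex it is $-1$. All these factors are nonzero. They form an orthogonal $2p\times2p$ matrix ${\bf S}$ indexed by directed edges.

\section{Waves on graph}

\subsection{Impulses}
An {\it impulse} is a pair consisting of a directed edge $e$ and a position in $[0,|e|)$. Let ${\bf l}_2$ be the space of square summable functions on the set of all impulses, with the counting measure. Moving impulses at unit speed and scattering them at the vertices by $\bf S$ defines a unitary group $U(t)$, $t\in\mathbb R$, in ${\bf l}_2$. Let $\alpha_\gamma(0)$ be the unit impulse leaving $\gamma$, and put $\alpha_\gamma(t)=U(t)\alpha_\gamma(0)$. Then
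\begin{equation}\label{cov}
\langle\alpha_\gamma(t),\alpha_{\gamma'}(u)\rangle=c_{\gamma\gamma'}(t-u).
\end{equation}
Here $c_{\gamma\gamma'}(t)$, $t>0$, is the total amplitude of the walks of length $t$ from $\gamma$ to $\gamma'$, with the factor $-1$ of the final reflection included. Its support is a locally finite subset of $\Lambda$. Reversal of walks shows that $c_{\gamma\gamma'}$ is even. Hence $J\alpha_\gamma(t)=\alpha_\gamma(-t)$ defines a unitary involution on the closed span of all $\alpha_\gamma(t)$, $\gamma\in\Gamma$, and $JU(t)=U(-t)J$.

For $\varphi\in L_2(0,T)$ let $W_\gamma\varphi$ be the state at time $T$ produced by the control $\varphi(T-t)$ at $\gamma$. Thus ${\cal U}^s_\gamma=W_\gamma L_2(0,s)$. We have $(W_\gamma\varphi)(x)=\sum_sA_\gamma(x,s)\varphi(s)$, where $A_\gamma(x,s)$ is the total amplitude of the impulses of $\alpha_\gamma(s)$ located at $x$ \cite{BW}. For $s$ outside a countable set,
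$$\sum_xA_\gamma(x,s)A_{\gamma'}(x,s')=c_{\gamma\gamma'}(s-s')-c_{\gamma\gamma'}(s+s').$$
The two terms come from pairs of impulses moving in the same and in opposite directions. Identifying $L_2(0,T)$ with the odd functions on $(-T,T)$, we get
\begin{equation}\label{conn}
(W_\gamma\varphi,W_{\gamma'}\psi)=\int_0^T\varphi(t)\,(c_{\gamma\gamma'}*\psi)(t)\,dt .
\end{equation}

In the rest of Section 2 the vertex $\gamma$ is fixed and omitted from the notation, and $a=|e_\gamma|$.

\subsection{Echo}
We call $c=c_{\gamma\gamma}$ the {\it echo}. Let $c_+$ and $c_-$ be its parts on $t\geqslant0$ and $t\leqslant0$. Then $c_+=1/(1-S)$, where the series $S$ counts only the walks from $\gamma$ to $\gamma$ which do not visit $\gamma$ in between.

\begin{Lemma}\label{Lpoly}
We have $S=G/F$, where $F,G$ are coprime real polynomials of degree at most two in each variable, $F(0)=1$, and $G=\pm z^{2L}F(1/z)$. The exponents of $D=F-G$ lie in $[0,2L]$ and include $0$ and $2L$. Moreover,
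\begin{equation}\label{Dc}
D*c_+=F,\qquad D*c=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $Z$ be the diagonal matrix with the entry $z_e$ on both directions of $e$. Let $\epsilon$ be the basis vector of the directed edge leaving $\gamma$, and $\Pi$ the projection onto it. With $y=(1-(1-\Pi){\bf S}Z)^{-1}\epsilon$ we have $S=\langle{\bf S}Zy,\epsilon\rangle$, whence
$$\|Zy\|^2=\|y\|^2-1+|S|^2,\qquad 1-S=\frac{\det(1-{\bf S}Z)}{\det(1-(1-\Pi){\bf S}Z)} .$$
So $|S|\leqslant1$ in the polydisc and $|S|=1$ a.e.\ on the torus ${\mathbb T}^p$. In the reduced fraction $G/F$ the degrees are at most two, and $D$ divides $\det(1-{\bf S}Z)$.

From $S(z)S(1/z)=1$ and coprimality we get $G=\pm\prod z_e^{n_e}F(1/z)$, where $n_e=\deg_eG\geqslant\deg_eF$. Take a simple path from $\gamma$ whose last edge is $e$, and set all variables off this path to zero. Then $S$ becomes a nonconstant even function of $z_e$, so $n_e=2$. As $G(0)=0$, the monomial $z^{2L}$ occurs in $G$ and not in $F$.

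Finally, $Dc_+=F$. Replacing $z$ by $1/z$ gives $Dc_-=-G$, and so $D*c=F-G-D=0$.
\end{proof}

By (\ref{Dc}), $\sum_\lambda D_\lambda\alpha(t-\lambda)=0$. Hence every $\alpha(t)$ is a finite combination of the $\alpha(u)$, $|u|\leqslant L$. In the same way, every compactly supported $\varphi\in L_2$ has the form $\varphi_0+D*g$, with $g$ compactly supported and ${\rm supp}\,\varphi_0\subset[-L,L]$. Taking odd parts and using (\ref{conn}), we obtain
\begin{equation}\label{satur}
{\cal U}^s={\cal U}^L,\qquad s\geqslant L .
\end{equation}

\subsection{Times below the total length}

\begin{Lemma}\label{Lriesz}
For $T<L$, the Gram matrix of the vectors $\alpha(t)$, $|t|\leqslant T$, is bounded and boundedly invertible.
\end{Lemma}

\begin{proof}
The Gram matrix is bounded on every bounded interval, since $c$ has locally finite support.

Write $D(\zeta),F(\zeta),S(\zeta)$ for the values at $z_e=e^{i\zeta|e|}$. The zeros of $D(\zeta)$ are real, because $D$ divides $\det(1-{\bf S}Z)$. The extreme frequencies of this exponential sum are $0$ and $2L$, so every interval of length $R$ contains $LR/\pi+O(1)$ zeros, uniformly in its position \cite{La}.

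Let $\Xi_\delta$ be the set of zeros at which $|F(\zeta)|>\delta$. At such a point $S=1$, and $|S'|\leqslant C/\delta$ within distance $\delta/C$ of it. Since $S(\zeta)$ is inner, its argument increases with positive derivative. So these zeros are simple and $\Xi_\delta$ is uniformly discrete.

The other zeros correspond to points of $K_\delta=\{z\in{\mathbb T}^p:D=0,\ |F|\leqslant\delta\}$. As $D$ and $F$ are coprime, the real algebraic set $K_0$ has dimension at most $p-2$. Hence the compact set swept out by $K_\delta$ under the flow $z_e\mapsto e^{i\zeta|e|}z_e$, $0\leqslant\zeta\leqslant1$, has Haar measure tending to zero with $\delta$. The flow is uniquely ergodic and a unit interval contains $O(1)$ zeros. Therefore the upper uniform density of the zeros outside $\Xi_\delta$ tends to zero with $\delta$.

Fix $T'\in(T,L)$ and $\delta$ such that the lower uniform density of $\Xi_\delta$ exceeds $T'/\pi$. By Beurling's sampling theorem (see \cite{OU}), $\|f\|^2\leqslant C\sum_{\Xi_\delta}|f|^2$ for all $f\in L_2(\mathbb R)$ with spectrum in $[-T',T']$. The opposite inequality of Plancherel and P\'olya holds for any fixed bounded spectrum.

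Now let $x$ be a finitely supported function on $[-T,T]$, and put $v=\sum x(t)\alpha(t)$. Let $y(t)=\langle v,\alpha(t)\rangle=(c*x)(t)$ and $y_0=(c_+*x)1_{[-T,T]}$. By (\ref{Dc}),
$$H:=D*y_0-F*x=-D*(y1_{(T,\infty)}).$$
The first expression shows that $H$ is supported in $[-T,T+2L]$. The second then gives $\|H\|_{l_2}\leqslant C\|v\|$.

Convolve with a bump $g$ of unit $L_2$-norm, so narrow that $\|x*g\|=\|x\|_{l_2}$, $\|H*g\|=\|H\|_{l_2}$ and ${\rm supp}(x*g)\subset[-T',T']$. On $\Xi_\delta$ the Fourier transforms satisfy $|\widehat{H*g}|\geqslant\delta|\widehat{x*g}|$. The two sampling inequalities give $\|x\|_{l_2}\leqslant C\|H\|_{l_2}\leqslant C'\|v\|$.
\end{proof}

\subsection{The total length}
For $s>0$ let $k(s)$ be the distance from $\alpha(s)$ to the span of the $\alpha(t)$, $|t|<s$. Shifting time by $s$, we see that $k$ is nonincreasing and left-continuous.

\begin{Lemma}\label{Lend}
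If $\Omega$ is not an interval, then $k(L)=0$. Hence the vectors $\alpha(t)$, $|t|<L$, have the same closed span as all the $\alpha(t)$.
\end{Lemma}

\begin{proof}
Let $w$ be the component of $\alpha(-L)$ orthogonal to the $\alpha(t)$, $|t|<L$, and suppose $w\ne0$. The function $y(t)=\langle U(t)w,\alpha(0)\rangle$ vanishes on $(-L,L)$, and $D*y=0$. So $D*(y1_{t>0})=-D*(y1_{t<0})$ is supported at the point $L$, and $y1_{t>0}=\|w\|^2z^L/D$.

The coefficients of $(1-S)\,y1_{t>0}=\|w\|^2z^L/F$ are the amplitudes which arrive at $\gamma$ if we start from $w$ and remove each impulse upon its arrival. By conservation of energy they are square summable. (This is clear for finitely many initial impulses and extends by continuity.) Thus $1/F\in L_2({\mathbb T}^p)$. Writing $z_e=e^{i\theta_e}$, we conclude that $\partial S/\partial\theta_e=(\partial G-S\,\partial F)/F$ belongs to $L_2({\mathbb T}^p)$ for every $e$. We show that this is false.

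Let $\gamma'\ne\gamma$ be a boundary vertex. Replace $e_\gamma$ and $e_{\gamma'}$ by half-lines. The scattering matrix between them is symmetric and unitary, with diagonal entries $r_1,r_2$ and off-diagonal entry $\mathsf t$, all depending on the other $p-2$ variables. We have
$$S=-z_{e_\gamma}^2\Bigl(r_1-\frac{\mathsf t^2z_{e_{\gamma'}}^2}{1+r_2z_{e_{\gamma'}}^2}\Bigr).$$
The mean of $|\partial S/\partial\theta_{e_{\gamma'}}|^2$ over $\theta_{e_{\gamma'}}$ equals $4(1+|r_2|^2)/|\mathsf t|^2$. So it suffices to show that $|\mathsf t|^{-2}$ is not integrable.

The scattering matrix is that of the equation $u''+u=0$ on the graph with edge lengths $\theta_e$. Put $\theta_e=0$ on a spanning tree of the interior vertices, which contracts them to one vertex. Since $\Omega$ is not an interval, some edge $f$ remains besides the two half-lines. Let $\theta_f$ be close to $\pi$, and put $\theta_e=\pi/2$ on all other remaining edges. Each remaining edge has become either a pendant edge or a loop, and the Kirchhoff condition gives
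$$\mathsf t=\frac2{2+iY},\qquad Y=\sum_{\rm pendant}\cot\theta_e-2\sum_{\rm loops}\tan\frac{\theta_e}2 .$$
Thus $\mathsf t$ has a simple zero at $\theta_f=\pi$.

At this point there is no nonzero solution without incoming waves. Indeed, such a solution vanishes on the half-lines, hence at the contracted vertex and on the edges of length $\pi/2$. On $f$ it is a multiple of $\sin x$, whose flow at the contracted vertex is nonzero, so it vanishes on $f$ too. The Kirchhoff conditions then annihilate its derivatives on the tree.

So the scattering matrix is real analytic near this point in all variables. By symmetry and unitarity, $\mathsf t/\sqrt{-\det}$ is real. It vanishes at our point and has a nonzero gradient there. Hence $|\mathsf t|^{-2}$ is not integrable.
\end{proof}

\subsection{Amplitude vectors}
Order the real line by writing $t'\prec t$ if $|t'|<|t|$ or $t'=-t<0$. For $|t|<L$ let $\beta(t)$ be the normalized component of $\alpha(t)$ orthogonal to all $\alpha(t')$, $t'\prec t$. These vectors are orthonormal.

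For $0<s<L$ let $v$ be the component of $\alpha(s)$ orthogonal to the $\alpha(t)$, $|t|<s$. Define the {\it reflection coefficient} $\rho$ and the number $\sigma$ by
$$\rho(s)=\langle v,Jv\rangle/k(s)^2,\qquad \sigma(s)=\sqrt{1-\rho(s)^2}.$$
Extend $\rho$ as an odd function, with $\rho(0)=0$, and $\sigma$ as an even one. By Lemma \ref{Lriesz}, $k$ and $\sigma$ are bounded away from zero on compact parts of $[0,L)$. Since $\beta(-s)=Jv/k$ and $\beta(s)=(v-\rho Jv)/(k\sigma)$, we have
\begin{equation}\label{J}
J\beta(t)=\sigma(t)\beta(-t)-\rho(t)\beta(t).
\end{equation}
Clearly $\rho(t)=0$ unless $2t\in\Lambda$. Also $\rho=0$ on $(0,a)$. If $e_\gamma$ ends at an interior vertex of multiplicity $n$, then $\rho(a)=1-2/n\ne0$.

By a {\it jump function} we mean a right-continuous function of bounded variation whose increments are the sums of its jumps. Jump functions on an interval form a Banach algebra in the norm $\sup+{\rm Var}$, closed under composition with Lipschitz functions.

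\begin{Lemma}\label{Lbeta}
Let $T<L$ and $I=[-T,T)$.

{\rm(a)} On $I$ we have $\beta(t)=\sum_{\lambda\in\Lambda}q_\lambda(t)\alpha(t+\lambda)$, where $q_\lambda(t)=0$ unless $t+\lambda\preceq t$. The $q_\lambda$ are jump functions with jumps in $\frac12\Lambda$, and $\sum_\lambda(\sup|q_\lambda|+{\rm Var}\,q_\lambda)<\infty$.

{\rm(b)} The jump function $\psi(t)=U(-t)\beta(t)$ satisfies $\psi(t-0)=U(-t)J\beta(-t)$.

{\rm(c)} The matrices $Q(t',t)=q_{t'-t}(t)$ and $C(t',t)=c(t'-t)$ on $I\times I$ satisfy $Q^*CQ=1$ and $QQ^*C=1$. In particular, the $\beta(t)$ and the $\alpha(t)$, $t\in I$, have the same closed span.
\end{Lemma}

\begin{proof}
The vector $\psi(t)$ is the normalized component of $\alpha(0)$ orthogonal to the $\alpha(\lambda)$ with $\lambda$ in the window $w_t$. Here $w_t=[-2t,0)$ for $t\geqslant0$ and $w_t=(0,-2t)$ for $t<0$. The projection of $\alpha(0)$ on their span has the coefficient vector
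$$C_{w_t}^{-1}(c|_{w_t})=b^{-1}\sum_{n\geqslant0}(1-C_{w_t}/b)^n(c|_{w_t}),$$
where $C_{w_t}$ is the Gram matrix and $b$ is a large constant. By Lemma \ref{Lriesz}, the $n$th term has norm $O(\vartheta^n)$ with $\vartheta<1$, uniformly on $I$.

Let $\Phi$ be the finite set ${\rm supp}\,c\cap[-2T,2T]$, and let $\Phi_n$ be the set of sums of $n+1$ of its elements. The size of $\Phi_n$ grows polynomially in $n$. The $n$th term is supported in $\Phi_n$ and depends only on $w_t\cap\Phi_n$. So it is a right-continuous step function of $t$ with at most $\sharp\Phi_n$ jumps. Summing and normalizing, we get (a).

The left limit at $t$ is obtained by using the window $(-2t,0)$ if $t>0$, and $(0,-2t]$ if $t\leqslant0$. This gives (b).

Orthonormality means that $Q^*CQ=1$, so $Y=C^{1/2}Q$ is an isometry of $l_2(I)$. Its entries vanish unless $t'-t\in\Lambda$, and they are measurable along the diagonals. Its columns have norm $1$ and its rows have norm at most $1$. By Fubini's theorem, the squared norms of the rows and of the columns have the same integral over $I$. Hence almost every row has norm $1$, and $YY^*=1$ on almost every coset of $\Lambda$. On these cosets $QQ^*C=1$. By (a), the entries of $QQ^*C$ are right-continuous along the diagonals, so this identity holds everywhere.
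\end{proof}

By (b) and (\ref{J}), the jump of $\psi$ at $t$ equals $U(-t)j_t$, where
\begin{equation}\label{jump}
j_t\in{\cal B}_{|t|}:={\rm span}\{\beta(t),\beta(-t)\},\qquad|\rho(t)|\leqslant\|j_t\|\leqslant2|\rho(t)| .
\end{equation}
The norm of the unnormalized vector is a jump function too, with value $k(s)\sigma(s)$ and left limit $k(s)$ at $s>0$. Therefore
\begin{equation}\label{sum}
\sum_{|t|\leqslant T}|\rho(t)|<\infty\quad(T<L),\qquad k(s)=\prod_{0<t<s}\sigma(t)\quad(s<L).
\end{equation}

\begin{Lemma}\label{Lprop}
For $s,s_0\in[0,L)$, the space ${\cal B}_s$ lies in the closed span of the spaces $U(\tau){\cal B}_{s_0}$, $|\tau|\leqslant|s-s_0|$.
\end{Lemma}

\begin{proof}
Let $\delta=|s-s_0|$, and let a unit vector $v$ be orthogonal to $U(\tau){\cal B}_{s_0}$ for $|\tau|\leqslant\delta$. For $r$ between $s_0$ and $s$, let $N(r)$ be the supremum of the norms of the projections of $v$ on $U(\tau){\cal B}_r$ over $|\tau|\leqslant\delta-|r-s_0|$. Summing the jumps of $\psi$, we get
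\begin{align*}
J\beta(-r)&=U(r-s_0)\beta(s_0)+\sum_{s_0<t<r}U(r-t)j_t &&(r>s_0),\\
\beta(r)&=U(r-s_0)J\beta(-s_0)-\sum_{r<t<s_0}U(r-t)j_t &&(r<s_0).
\end{align*}
In each case the left-hand side and its image under $J$ span ${\cal B}_r$, with coefficients bounded uniformly in $r$. Hence $N(r)\leqslant K\sum|\rho(t)|N(t)$, where $t$ lies strictly between $s_0$ and $r$. Iterating $n$ times, we obtain $N\leqslant(K\sum|\rho|)^n/n!$. So $N(s)=0$.
\end{proof}

\subsection{Accumulation of reflections}

\begin{Lemma}\label{Lacc}
If $p\geqslant4$, then $\rho(s)\ne0$ for infinitely many $s$ in some interval $[0,T]$ with $T<L$.
\end{Lemma}

\begin{proof}
Let $e_2,e_3$ be two other edges at the interior end of $e_\gamma$. Choose $T\in\frac12\Lambda$ with $a+|e_2|+|e_3|<T<L$. Suppose that $\rho$ is nonzero in $(0,T)$ only at $a=s_1<\dots<s_{n-1}$. Put $s_n=T$, $\delta_j=s_{j+1}-s_j$, $\rho_j=\rho(s_j)$ and $v_j=J\beta(-s_j)$. By (\ref{J}) and Lemma \ref{Lbeta}(b),
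\begin{equation}\label{rec}
v_1=\alpha(a),\qquad\beta(s_j)=\frac{v_j-\rho_jJv_j}{\sigma(s_j)},\qquad v_{j+1}=U(\delta_j)\beta(s_j).
\end{equation}

For a finite combination $v$ of the $\alpha(t)$, put $y_v(t)=\langle v,\alpha(t)\rangle$ and $B(v)=D*(y_v1_{t>0})$. Since $D*y_v=0$, the function $B(v)$ has finite support. The functions $y_{v_j}$ and $y_{Jv_j}$ vanish on $(-s_j,s_j)$. Consequently, all exponents of $B(v_j)$ and $B(Jv_j)$ are at least $s_j$, and
\begin{equation}\label{recB}
B(v_{j+1})=z^{\delta_j}B(\beta(s_j)),\qquad B(Jv_{j+1})=z^{-\delta_j}B(J\beta(s_j)).
\end{equation}
Also $B(v_1)=z^aF$ and $B(Jv_1)=z^aG_1$, where $G_1=z^{-2a}G$ is a polynomial.

Let $\xi$ be an injective $\mathbb Q$-linear map from the rational span of $\Lambda$ to $\mathbb R$, negative at $|e_3|$ and positive at all other edge lengths. Call an exponent of a finite sum {\it initial} if it minimizes $\xi$.

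Set all variables except $\zeta=z_{e_3}$ to zero in $G_1/F$, and let $r\ne0$ be the factor for turning back at the far end of $e_3$. Summing over the walks inside $e_3$ gives
$$\frac{G_1}F=\frac{\rho_1+(2\rho_1-1)r\zeta^2}{1+\rho_1r\zeta^2}.$$
This fraction is reduced and has degree two, so its numerator and denominator are the restrictions of $G_1$ and $F$. The coefficients of $\zeta^2$ in $F-\rho_1G_1$ and $G_1-\rho_1F$ are then $2\rho_1(1-\rho_1)r$ and $-(1-\rho_1)^2r$. Both are nonzero. Thus $B(\beta(s_1))$ and $B(J\beta(s_1))$ have the same initial exponent $\omega_1=a+2|e_3|$.

Suppose that $B(\beta(s_j))$ and $B(J\beta(s_j))$ have the same initial exponent $\omega_j$. By (\ref{recB}), those of $B(v_{j+1})$ and $B(Jv_{j+1})$ are $\omega_j\pm\delta_j$. The one with the smaller value of $\xi$ is
$$\omega_{j+1}=\omega_j-{\rm sgn}(\xi(\delta_j))\,\delta_j .$$
If $j+1<n$, then $\rho_{j+1}\ne0$. By (\ref{rec}), $\omega_{j+1}$ is then the initial exponent of both $B(\beta(s_{j+1}))$ and $B(J\beta(s_{j+1}))$.

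At the end we have $\omega_n\geqslant s_n=a+\sum\delta_j$, that is,
$$\sum_{\xi(\delta_j)>0}\delta_j\leqslant|e_3| .$$
We can choose $\xi$ so that $\xi'(\lambda)=\lambda-\xi(\lambda)$ satisfies the same conditions with $e_2$ in place of $e_3$. For this, take generic values with $\xi(|e_3|)<0$, $\xi(|e_2|)>|e_2|$, and $0<\xi(|e|)<|e|$ for the other edges. Each $\delta_j$ is positive, so $\xi(\delta_j)>0$ or $\xi'(\delta_j)>0$. Hence $T-a\leqslant|e_2|+|e_3|$, a contradiction.
\end{proof}

\section{Eikonal algebra}

\subsection{Single eikonal}
Let $T_0<L$ and $I=[-T_0,T_0)$. A matrix $A(t,u)$ on $I\times I$, supported on $t-u\in\Lambda$, with measurable diagonals and $\sum_\lambda\sup_t|A(t,t+\lambda)|<\infty$, acts in $L_2(I)$ by $(A\varphi)(t)=\sum_uA(t,u)\varphi(u)$. This action respects products and adjoints.

Since $J\beta(t)=\beta(-t)$ for $2t\notin\Lambda$, the operator $Q_\gamma$ commutes with the reflection $t\mapsto-t$. By Lemma \ref{Lbeta}(c), it maps $L_2(-s,s)$ onto itself for each $s\leqslant T_0$. By (\ref{conn}), the operator $V_\gamma=W_\gamma Q_\gamma$ is an isometry on odd functions. It maps those supported in $(-s,s)$ onto ${\cal U}^s_\gamma$. Therefore, for $T\geqslant T_0$ and continuous $f$ supported in $(0,T_0)$,
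\begin{equation}\label{diag}
f(E^T_\gamma)=V_\gamma f(|t|)V_\gamma^* .
\end{equation}
Together with (\ref{satur}), this shows that the spectrum of $E^T_\gamma$ is $[0,\min(T,L)]$.

\subsection{Two eikonals}
Fix distinct $\gamma,\gamma'\in\Sigma$, and let $d$ be the distance between them. Let $X=\{\gamma,\gamma'\}\times(-L,L)$ be the union of two copies of the interval. For $x=(\gamma,t)$ we write $-x$, $x+\tau$, $|x|$, $\beta(x)$, $\rho(x)$, $\sigma(x)$ with the obvious meaning, and likewise for $\gamma'$. Put
$$m(x,y)=\langle\beta(x),\beta(y)\rangle .$$
Within one copy, $m$ is the identity matrix. By (\ref{conn}), the part of $m$ between the two copies is the matrix of $V_\gamma^*V_{\gamma'}$. By Lemma \ref{Lbeta}, the suprema of its diagonals are summable on compact parts of $X\times X$. Moreover, $\tau\mapsto m(x+\tau,y+\tau)$ is locally a jump function, and
\begin{equation}\label{left}
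m(x-0,y-0)=m(-x,-y).
\end{equation}

The equality $\langle J\beta(x),\beta(y)\rangle=\langle\beta(x),J\beta(y)\rangle$ and (\ref{J}) give
\begin{equation}\label{R0}
\sigma(x)m(-x,y)-\sigma(y)m(x,-y)=(\rho(x)-\rho(y))\,m(x,y).
\end{equation}
Replacing $x$ by $-x$, or $y$ by $-y$, we get
\begin{equation}\label{R1}
\begin{aligned}
\sigma(x)m(x,y)-\sigma(y)m(-x,-y)&=-(\rho(x)+\rho(y))\,m(-x,y),\\
\sigma(x)m(-x,-y)-\sigma(y)m(x,y)&=(\rho(x)+\rho(y))\,m(x,-y).
\end{aligned}
\end{equation}

The function $c_{\gamma\gamma'}$ vanishes on $(-d,d)$, and $c_{\gamma\gamma'}(d)\ne0$ because the shortest path is unique. By triangularity in Lemma \ref{Lbeta}(a), $m((\gamma,t),(\gamma',u))=0$ for $|t|+|u|<d$, whereas
\begin{equation}\label{first}
m((\gamma,t),(\gamma',t-d))\ne0\qquad\text{for }0\leqslant t<d,\ \ d-t<L .
\end{equation}

\begin{Lemma}\label{Lgauge}
Under the assumptions of Theorem \ref{T1}, we have $\tilde L=L$ and $\tilde d=d$. After identifying $\tilde X$ with $X$, there is a function $h:X\to\{\pm1\}$ such that $\tilde m(x,y)=h(x)h(y)m(x,y)$.
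\end{Lemma}

\begin{proof}
The eikonals $E^T_\gamma$ and $\tilde E^T_{\tilde\gamma}$ have the same spectrum and $T>L$, so $\tilde L=L$.

Let $\Lambda^*$ be the group generated by the edge lengths of both graphs. Take points $x_j=(\gamma_j,t_j)$ of $X$, $0\leqslant j\leqslant n$, with $x_n=x_0$, and put $\mu=\prod_jm(x_{j-1},x_j)$. We claim that $\tilde\mu=\mu$. Both numbers vanish unless all $t_j-t_0$ lie in $\Lambda^*$. By right-continuity under a common shift, we may also assume that $2t_0\notin\Lambda^*$.

Let $f_j$ be the tent function of height $1$ centered at $|t_j|$, with half-width $\varepsilon$, and put $A_j=f_j(E^T_{\gamma_j})$. Identify the odd functions supported within $\varepsilon$ of $\pm t_j$ with functions of $t-t_j\in(-\varepsilon,\varepsilon)$. The diagonals of $m$ are summable, and they are continuous at our points. Also $t_{j-1}+t_j\notin\Lambda^*$. Hence the compression of $V^*_{\gamma_{j-1}}V_{\gamma_j}$ between these spaces equals $m(x_{j-1},x_j)\cdot1+o(1)$ in norm as $\varepsilon\to0$. By (\ref{diag}), $\mu$ is the only real number for which
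$$\|A_0A_1\cdots A_n-\mu A_0^{n+1}\|\to0 .$$
A marked isomorphism preserves these norms, which proves the claim.

The case $n=2$ gives $|\tilde m|=|m|$, and hence $\tilde d=d$. The general case shows that the product of the signs $\tilde m/m$ around every closed chain of nonzero entries is $1$. So $h$ exists.
\end{proof}

\subsection{Classes}
From here until the end of Section 4.3, $\Omega$ is not an interval, so that $0<d<L$. We say that $x$ and $y$ are {\it linked} if $m(x,y)\ne0$. We write $x\sim y$ if they are joined by a finite chain of links. A union of classes is called {\it saturated}.

\begin{Lemma}\label{Lchain}
Let $x=x_0,\dots,x_n=y$ be a chain of links.

{\rm(a)} There is a chain from $-x$ to $-y$ through the points $\pm x_j$.

{\rm(b)} If $\rho(x)\ne\rho(y)$, there is a chain from $x$ to $-x$ through the points $\pm x_j$.

{\rm(c)} We have $x+\tau\sim y+\tau$ for all sufficiently small $|\tau|$.
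\end{Lemma}

\begin{proof}
If $m(x,y)\ne0$ and $m(-x,-y)=0$, then (\ref{R1}) shows that $-x,y,x,-y$ is a chain. This gives (a).

In (b), some link has $\rho(x_{j-1})\ne\rho(x_j)$. By (\ref{R0}), one of its ends is linked to the negative of the other. Now apply (a).

For $\tau>0$, (c) follows from right-continuity. For $\tau<0$ use (a) as well.
\end{proof}

\begin{Lemma}\label{Ldense}
Every nonempty saturated set $A$ with $A=-A$ is dense in $X$.
\end{Lemma}

\begin{proof}
Let $\Delta_A(x)$ be the distance from $x$ to the part of $A$ in the same copy of the interval. We first show that $\Delta_A$ is constant on classes.

Let $m(x,y)\ne0$, let $x_0\in A$ lie in the copy of $x$, and put $\delta=\bigl||x|-|x_0|\bigr|$. By Lemma \ref{Lprop}, $\langle\beta(\pm x_0),U(\tau)\beta(y)\rangle\ne0$ for some sign and some $|\tau|\leqslant\delta$. By Lemmas \ref{Lend} and \ref{Lbeta}(c), $U(\tau)\beta(y)$ can be expanded in the vectors $\beta(y_0)$ of the copy of $y$. The coefficient vanishes if $|y_0|>|y|+|\tau|$, by the definition of $\beta(y_0)$. By symmetry it also vanishes if $|y|>|y_0|+|\tau|$. So $\pm x_0$ is linked to some $y_0$ with $\bigl||y_0|-|y|\bigr|\leqslant\delta$, and $y_0\in A$. Thus $\Delta_A(y)\leqslant\Delta_A(x)$, and by symmetry they are equal. In view of (\ref{first}), $\Delta_A$ is finite on both copies.

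Suppose that $A$ is not dense. A nonempty level set of $\Delta_A$ at a positive level is finite, symmetric and saturated. Replace $A$ by it. Then every class lies in a level set of the new $\Delta_A$, so it has at most $2\sharp A$ points.

If $x\sim-x$, then $\Delta_A(x+\tau)=\Delta_A(-x+\tau)=\Delta_A(x-\tau)$ for small $\tau$. This happens for only finitely many $x$, because $\Delta_A$ is piecewise linear with slopes $\pm1$. For all other $x$, the function $\rho$ is constant on the class of $x$, by Lemma \ref{Lchain}(b).

Let $x$ lie in the copy of $\gamma'$, and let $A_x$ be the union of the classes of $x$ and $-x$. By (\ref{first}), $(\gamma,0)$ is linked to $(\gamma',-d)$. Hence
$$\Delta_{A_x}(\gamma,0)=\Delta_{A_x}(\gamma',-d)\leqslant\max(d,L-d)=:T_0<L .$$
So every class that meets the copy of $\gamma'$ also meets $\{\gamma\}\times[-T_0,T_0]$. By (\ref{sum}) it follows that $|\rho_{\gamma'}|$ is summable over the whole interval $(-L,L)$. Then $k_{\gamma'}(L)=\prod\sigma_{\gamma'}>0$, which contradicts Lemma \ref{Lend}.
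\end{proof}

\subsection{Translation of links}
The next lemma makes Lemma \ref{Lchain}(c) uniform. Its point is that $\eta$ does not depend on the size of $m(x,y)$.

\begin{Lemma}\label{Lext}
For every $T_0<L$ there is $\eta>0$ with the following property. If $x,y$ are linked and $|x|,|y|\leqslant T_0$, then $x+\tau\sim y+\tau$ for $|\tau|<\eta$.
\end{Lemma}

\begin{proof}
It suffices to consider pairs $w=(x,y)$ with $x$ in the first copy and $y$ in the second. Put $w+\tau=(x+\tau,y+\tau)$ and $-w=(-x,-y)$. Call $w$ {\it related} if $x\sim y$. Let $R(w)$ be the supremum of those $r\geqslant0$ for which $w+\tau$ is defined and related whenever $|\tau|<r$. The function $R$ is even, and it is $1$-Lipschitz under shifts.

Fix $s_1,s_2\in[0,T_0]$ and put $N(w)=\max\bigl(\bigl||x|-s_1\bigr|,\bigl||y|-s_2\bigr|\bigr)$. By compactness it is enough to prove that, for small $\eta$, $m$ vanishes on the set
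$${\cal N}=\{w:N(w)+R(w)<\eta\}.$$
We take $\eta<(L-T_0)/2$, and $\eta<s_i$ whenever $s_i>0$.

For $w\in\cal N$, at least one of the pairs $w\pm R(w)$ is not related, by Lemma \ref{Lchain}(c). Call $w\in\cal N$ {\it forward} if $w+R(w)$ is not related. Then, for each $w\in\cal N$, either $w$ or $-w$ is forward.

Let $w$ be forward and $0<\tau<R(w)$. Put $w'=w+\tau=(x',y')$ and $r=R(w)-\tau$. Then $w'$ is forward, $R(w')=r$, and $w'-r$ is related. We claim that $R(-x',y')\leqslant r$. Otherwise $-x'\pm r\sim y'\pm r$, and so
$$x'-r\sim y'-r\sim-x'-r .$$
Changing signs gives $x'+r\sim-x'+r\sim y'+r$, which is false. Hence one of the pairs $(-x',y')$, $(x',-y')$ is forward; denote it by $w''$. We call $w'$ and $w''$ the {\it successors} of $w$ at $\tau$. The value of $R$ on them is strictly less than $R(w)$.

By (\ref{left}), $m(w+\tau)\to0$ as $\tau\uparrow R(w)$. The jump of $m$ at $w'$ is $m(w')-m(-w')$. One of the identities (\ref{R1}) expresses it through $m(w')$ and $m(w'')$. Summing the jumps, we get
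\begin{equation}\label{gron}
|m(w)|\leqslant K\sum_{0<\tau<R(w)}\bigl(|\rho(x+\tau)|+|\rho(y+\tau)|\bigr)\bigl(|m(w')|+|m(w'')|\bigr),
\end{equation}
where $K$ depends only on $T_0$.

Let $M\leqslant1$ be the supremum of $|m|$ over forward pairs. Call a pair {\it axial} if $|x|=s_1>0$ or $|y|=s_2>0$. At most two values of $\tau$ give axial successors. By (\ref{sum}), the other terms of (\ref{gron}) add up to at most $\vartheta M$, where $\vartheta\to0$ as $\eta\to0$. Thus
$$|m(w)|\leqslant\vartheta M+8K\max\{|m(w_1)|:\ w_1\text{ is an axial successor of }w\}.$$
If an axial pair has an axial successor at $\tau$, then $N=\tau$ on both. There are at most $16$ axial pairs with a given value of $N$, and $R$ decreases strictly along successors. So the iteration of the last inequality stops after at most $16$ steps, and
$$M\leqslant\vartheta\bigl(1+8K+\dots+(8K)^{16}\bigr)M .$$
For small $\eta$ this gives $M=0$.

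Finally, let $w\in\cal N$ be arbitrary. For small $\varepsilon>0$ outside a countable set, $w+\varepsilon\in\cal N$ and $\rho$ vanishes at both points of this pair. Then $m(w+\varepsilon)=m(-w-\varepsilon)$ by (\ref{R1}), and one of these two pairs is forward. By right-continuity, $m(w)=0$.
\end{proof}

\section{Determination of the graph}
In Sections 4.1--4.3 the assumptions of Theorem \ref{T1} are in force. By Lemma \ref{Lgauge}, both graphs define the same classes in $X$. Put
$$\kappa(x,y)=h(x)h(y)\quad\text{if }x\sim y,\qquad\kappa(x,y)=0\quad\text{otherwise}.$$
If $x\sim y$, then $\kappa(x,z)=\kappa(x,y)\kappa(y,z)$ for all $z$.

\subsection{Reflection coefficients up to signs}

\begin{Lemma}\label{Lsign}
We have $\tilde\rho(x)=\kappa(x,-x)\rho(x)$ and $|\tilde\rho|=|\rho|$. Also $\kappa(-x,-y)=\kappa(x,y)$. If $x\sim y$, then $\kappa(x+\tau,y+\tau)=\kappa(x,y)$ for small $|\tau|$.
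\end{Lemma}

\begin{proof}
Put $\omega(x)=h(x)h(-x)$ and
$$J_x=\begin{pmatrix}-\rho(x)&\sigma(x)\\ \sigma(x)&\rho(x)\end{pmatrix},\qquad J'_x=\begin{pmatrix}-\tilde\rho(x)&\omega(x)\tilde\sigma(x)\\ \omega(x)\tilde\sigma(x)&\tilde\rho(x)\end{pmatrix}.$$
Let $M$ be the $2\times2$ matrix with entries $m(\pm x,\pm y)$. The identities (\ref{R0}) for the two graphs say that $J_xM=MJ_y$ and $J'_xM=MJ'_y$. Now
$$J_xJ'_x+J'_xJ_x=2\theta(x)\cdot1,\qquad\theta=\rho\tilde\rho+\omega\sigma\tilde\sigma .$$
Therefore $\theta(x)=\theta(y)$ for linked $x,y$.

By Lemma \ref{Ldense}, each class contains a point so close to the middle of its copy that $\rho=\tilde\rho=0$ there. So $\theta=\pm1$ everywhere. As $(\rho,\sigma)$ and $(\tilde\rho,\omega\tilde\sigma)$ are unit vectors, we get $\omega=\theta$ and $\tilde\rho=\omega\rho$. In particular, $\omega$ is constant on classes, which gives $\kappa(-x,-y)=\kappa(x,y)$. If $\rho(x)\ne0$, then $x\sim-x$ by Lemma \ref{Lchain}(b), and so $\omega(x)=\kappa(x,-x)$.

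Finally, $\kappa(x,y)$ is the product of the signs of $m\tilde m$ along a chain. So it does not change under small shifts with $\tau>0$. The case $\tau<0$ follows by symmetry.
\end{proof}

\subsection{The signs form a character}

\begin{Lemma}\label{Lchar}
Let $p\geqslant4$. There are a subgroup $\Lambda_1\subset\mathbb R$ and a homomorphism $\chi:\Lambda_1\to\{\pm1\}$ such that, for $0<s<L$,
$$\tilde\rho_{\tilde\gamma}(s)=\chi(2s)\rho_\gamma(s)\quad\text{if }2s\in\Lambda_1,\qquad\tilde\rho_{\tilde\gamma}(s)=\rho_\gamma(s)=0\quad\text{otherwise}.$$
\end{Lemma}

\begin{proof}
We identify the copy of $\gamma$ with $(-L,L)$. By Lemma \ref{Lacc} and the oddness of $\rho$, it contains a strictly decreasing sequence $t_n\to t_*>-L$ with $\rho(t_n)\ne0$.

By Lemma \ref{Ldense}, a chain of links joins $t_*$ to a point of $(-a,a)$. For large $n$, the shift of this chain by $t_n-t_*$ is again a chain of links, and $\rho$ vanishes at its last point. By Lemma \ref{Lchain}(b), $t_n$ is joined to $-t_n$ by a chain which lies in a compact part of $X$ independent of $n$. Lemma \ref{Lext} now gives an $\eta>0$, independent of $n$, such that $t_n+\tau\sim-t_n+\tau$ for $|\tau|<\eta$.

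Hence, for $x$ in a fixed neighborhood of $t_*$ and large $n$,
$$x\sim x-2t_{n+1}\sim x+2(t_n-t_{n+1}).$$
By Lemma \ref{Lsign}, the value of $\kappa$ on the two outer points does not depend on $x$. Put $\varepsilon_n=4(t_n-t_{n+1})$. Then $\kappa(x,x+\varepsilon_n)=1$ on a smaller fixed neighborhood of $t_*$, for all large $n$.

Let $Y$ be the set of points of $X$ which have a neighborhood on which $\kappa(x,x+\varepsilon_n)=1$ for all large $n$. It is open and nonempty. By Lemma \ref{Lsign} it is symmetric and saturated. Lemma \ref{Ldense}, applied to the complement, gives $Y=X$.

Thus, on each compact part of $X$, we have $\kappa(x+\varepsilon_n,y+\varepsilon_n)=\kappa(x,y)$ for large $n$. Since $\varepsilon_n\to0$, and $\kappa$ is locally constant under shifts wherever it is nonzero, $\kappa$ is invariant under all shifts within $X$. On the copy of $\gamma$ we can therefore write $\kappa(x,y)=\chi(x-y)$, where $\chi:(-2L,2L)\to\{0,\pm1\}$. We have $\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')$ whenever $\chi(\lambda)\ne0$ and all three arguments lie in $(-2L,2L)$.

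Let $\Lambda_1$ be the group generated by the support of $\chi$. A sum of elements of this support whose value lies in $(-2L,2L)$ can be reordered so that all its partial sums lie there too. Hence the support is $\Lambda_1\cap(-2L,2L)$, and $\chi$ extends from it to a homomorphism on $\Lambda_1$. It remains to apply Lemma \ref{Lsign}.
\end{proof}

\subsection{Echo up to a character}

\begin{Lemma}\label{Lecho}
Let $p\geqslant4$. The echoes $c$ and $\tilde c$ at $\gamma$ and $\tilde\gamma$ are supported in $\Lambda_1$, and $\tilde c=\chi c$. Consequently, $S$ and $\tilde S$ have the same exponents.
\end{Lemma}

\begin{proof}
The supports are locally finite. So if the assertion fails, it fails first at some time $2s>0$. Let $\pi(s)$ be the inner product of the projections of $\alpha(s)$ and $\alpha(-s)$ on the closed span of the $\alpha(t)$, $|t|<s$. Then
$$c(2s)=\pi(s)+k(s)^2\rho(s).$$
For $s\geqslant L$ the last term is absent, by Lemma \ref{Lend}. The same holds for $\tilde\Omega$.

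Choose $\omega:\mathbb R\to\{\pm1\}$ with $\omega(t+\lambda)=\chi(\lambda)\omega(t)$ for $\lambda\in\Lambda_1$. The assertion holds on $(-2s,2s)$. Therefore $\alpha(t)\mapsto\omega(t)\tilde\alpha(t)$, $|t|<s$, extends to an isometry of the closed spans. It takes the projection of $\alpha(\pm s)$ to that of $\omega(\pm s)\tilde\alpha(\pm s)$. Hence $\tilde k(s)=k(s)$ and $\tilde\pi(s)=\omega(s)\omega(-s)\pi(s)$.

If $2s\in\Lambda_1$, Lemma \ref{Lchar} now gives $\tilde c(2s)=\chi(2s)c(2s)$. If $2s\notin\Lambda_1$, then $\omega(s)\omega(-s)$ can be given either sign. So $\pi(s)=\tilde\pi(s)=0$, and $c(2s)=\tilde c(2s)=0$. In both cases we have a contradiction.

Since $S=1-1/c_+$ and $\chi$ is a homomorphism, $\tilde S=\chi S$.
\end{proof}

\subsection{Arrival times}

\begin{Lemma}\label{Lgraph}
The set ${\cal T}\subset\mathbb R$ of exponents of $S$ determines a generic graph, together with the vertex $\gamma$, up to isometry.
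\end{Lemma}

\begin{proof}
Each vertex $u$ is joined to $\gamma$ by a unique shortest path. Its length $d(u)$ is different for different vertices, and these paths form a spanning tree. Let $e$ have the ends $u,u'$, with $d(u)<d(u')$.

The shortest closed walks from $\gamma$ through $e$ have length
$$\lambda_e=d(u)+|e|+d(u').$$
There is one such walk if $e$ is in the tree, and then $\lambda_e=2d(u')$. Otherwise there are two, reverse to each other and of equal amplitude, and $|e|$ enters $\lambda_e$ with coefficient $1$. In both cases $\lambda_e\in\cal T$.

Let $\Lambda_0$ be the group of the sums $\sum n_e|e|$ such that $\sum_{e\ni v}n_e$ is even at every vertex $v$. It contains $\cal T$ and is generated by the $\lambda_e$. So $\Lambda_0$ is the group generated by $\cal T$, and it is known.

For $e\ne e_\gamma$ and $n\geqslant1$, there is exactly one closed walk from $\gamma$ of length $2d(u)+2n|e|$. It follows the shortest path to $u$, runs back and forth along $e$, and returns. So this number lies in $\cal T$. Also $2|e_\gamma|\in\cal T$. Consequently, in the real vector space $\Lambda_0\otimes\mathbb R$, the closed convex cone generated by $\cal T$ is the orthant spanned by the edge lengths. On each of its extreme rays the smallest nonzero element of $\Lambda_0$ is $2|e|$, because there are no loops. This determines the edge lengths.

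Now $\lambda_e$ is the least element of $\cal T$ in which $|e|$ occurs. The numbers $d(u)$, $u\ne\gamma$, are the halves of those $\lambda_e$ whose coefficients are all even. Finally, an edge $e$ joins the vertices $u$ and $u'$ if and only if $d(u)+|e|+d(u')\in\Lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix $\gamma\in\Sigma$. By Lemma \ref{Lgauge}, $\tilde L=L$, so the assumptions are symmetric in the two graphs. By the same lemma, the distances from $\gamma$ to the other vertices of $\Sigma$ are the same in both graphs. Different vertices lie at different distances from $\gamma$. It is therefore enough to find an isometry taking $\gamma$ to $\tilde\gamma$.

If one of the graphs is an interval, then $d=L$, and the other is an interval too. If one of them has at least four edges, apply Lemmas \ref{Lecho} and \ref{Lgraph}. In the remaining case both graphs are stars with three edges, of lengths $a$, $d-a$ and $L-d$. Here $a$ is the least positive point at which $\rho_\gamma\ne0$, and $\tilde a=a$ by Lemma \ref{Lsign}. \qed

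\subsection{Commensurable lengths: proof of Theorem \ref{T2}}
Divide $\Omega$ by nodes into segments of a common length $\delta$. Let $\Omega_N$ be obtained by replacing the middle third of each segment with $N$ parallel edges of length $\delta/3$, and put $\Omega_1=\Omega$. The number of independent cycles tends to infinity with $N$. For $N\geqslant2$ the first echo at a boundary vertex arrives at time $2\delta/3$ with amplitude $(N-1)/(N+1)$, so the boundary data are different.

Waves in $\Omega_N$ take equal values on parallel edges, and the eikonals vanish on the orthogonal complement of such functions. We regard such a function as a vector function of the distance $r\in(0,\delta/2)$ to the nearest node, with one component for each half of a segment. Its norm is that of $L_2$ with the scalar weight $w(r)$, equal to $1$ for $r<\delta/3$ and to $N$ for $r>\delta/3$.

The wave equation becomes $wu_{tt}=(wu_r)_r$. Apart from the control, the conditions at the two ends are
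$$u\in{\rm Ker}(1-R_i),\qquad u_r\in{\rm Ker}(1+R_i),$$
with $i=0$ at $r=0$ and $i=1$ at $r=\delta/2$. Here $R_0$ is the direct sum of the scattering matrices of the nodes, and $R_1$ interchanges the two halves of each segment. Both are orthogonal involutions independent of $N$. The control at $\gamma$ prescribes the component at $r=0$ along a basis vector $v_0$ with $R_0v_0=-v_0$.

Orthonormalize $v_0,R_1v_0,R_0R_1v_0,\dots$ until linear dependence appears. In the resulting basis $v_0,\dots,v_l$, the planes $(v_0,v_1),(v_2,v_3),\dots$ are invariant under $R_1$, and the planes $(v_1,v_2),(v_3,v_4),\dots$ are invariant under $R_0$. On each plane the involution is a reflection with nonzero off-diagonal entries. The last vector is an eigenvector of the involution that does not pair it. Waves from $\gamma$ take values in the span of this basis.

On each plane the end conditions read $u_{j+1}=bu_j$ and $(u_j)_r+b(u_{j+1})_r=0$, with $b\ne0$. Place the components $u_0,\dots,u_l$ one after another, with alternating directions, and rescale them by constants. The system becomes a single string with unit velocity and piecewise constant weight, controlled from its end.

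The states of such a string reachable at time $s$ are all the $L_2$-functions supported within distance $s$ of that end. Indeed, the direct wave has nonzero amplitude, so the control can be found layer by layer, beginning with the farthest one.

Thus ${\cal U}^s_\gamma$, as a set of vector functions, does not depend on $N$, and multiplication by $\sqrt w$ maps it onto itself. This multiplication is a unitary map from the weighted space onto $L_2(\Omega)$. It intertwines all the projections $P^s_\gamma$, and hence all the eikonals. \qed

\subsection{Open questions}
\begin{itemize}
\item Theorem \ref{T1} is proved for $T>L$. We do not know the smallest time for which it holds.
\item We have excluded loops, and we compare a generic graph only with other generic graphs. Between Theorems \ref{T1} and \ref{T2} lie the graphs whose lengths are rationally dependent but not commensurable. Which of them are determined by their algebras?
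\item Our proof uses the generators. How much of a generic graph is retained by the algebra alone, for instance by its $K$-theory and traces?
\end{itemize}

\end{document}
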